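\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newcommand{\Oh}{\mathcal{O}}

\title{A Short Proof for Centered Colorings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $p$-\emph{centered} coloring of a graph, each connected subgraph that
receives at most $p$ colors has a vertex whose color is not repeated in it.
D\k{e}bski, Felsner, Micek, and Schr\"oder proved that $\Oh(p^3\log p)$ colors
suffice for planar graphs. Their argument passes through the product structure
theorem to planar graphs of treewidth~$3$, and from there to outerplanar
graphs.

We give a short direct proof. It quotes no structure theorem and makes no use
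of treewidth, chordal graphs, or graph products. We also obtain their
$\Oh(p)$ bound for graphs of bounded degree from a brief count, in place of
entropy compression.
\end{abstract}

\section{Introduction}

Many problems on sparse graphs become tractable once the vertices are colored
so that any few color classes together induce a very simple graph.
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM} showed that colorings of
this kind characterize the classes of bounded expansion. Planar graphs are
the basic test case for how many colors are needed.

\subsection{Centered colorings}

All graphs are finite and simple, and $p$ is a positive integer. A set of
vertices is \emph{connected} if it is nonempty and induces a connected
subgraph. A vertex coloring is $p$-\emph{centered} if, whenever a connected
set $H$ receives at most $p$ colors, one of them occurs on just one vertex
of~$H$. We write $\chi_p(G)$ for the least number of colors in such a coloring
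of~$G$.

\subsection{Algorithmic applications}

Any $p$ classes of a $p$-centered coloring induce a graph of treedepth at
most~$p$. One can therefore look for a $p$-vertex subgraph by trying each set
of $p$ colors in turn, at a cost governed by the total number of colors; see
Pilipczuk and Siebertz~\cite{PS}.

\subsection{Results}

Our subject is the following theorem of D\k{e}bski, Felsner, Micek, and
Schr\"oder.

\begin{theorem}[\cite{DFMS}]\label{thm:planar}
Every planar graph $G$ satisfies
\[
  \chi_p(G)\le 3(p+1)^3\bigl(\lceil\log_2p\rceil+3\bigr)\in\Oh(p^3\log p).
\]
\end{theorem}

This replaced the bound $\Oh(p^{19})$ of~\cite{PS}, and to our knowledge its
order has not been improved since. The proof in~\cite{DFMS} has three stages.
The product structure theorem of Dujmovi\'c et al.~\cite{DJMMUW} and a lemma
on strong products reduce the problem to planar graphs of treewidth~$3$.
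Quoted results on simple treewidth, together with the shadow completeness of
chordal graphs, reduce it further to outerplanar graphs. These are colored
through an analysis of their layers and shadows. The $\Oh(p^3\log p)$ bound
also follows from the much more extensive framework of Hodor, La, Micek, and
Rambaud~\cite{HLMR} for minor-closed classes.

We replace all three stages, including the quoted results, by two short lemmas
about the planar graph itself. Two choices make this possible. First, we only
try to color a superset of the neighborhood of one vertex. This can be done
with tripods that are built in a row and contracted at once, so that every
separation we need is given by a triangle in the plane. Second, the induction
hypothesis refers to the number of colors on a connected set, and not to how
deep the set reaches into a decomposition. We therefore never have to follow
a set through several levels of the recursion, which is what shadows are used
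for in~\cite{DFMS}.

Some ingredients come from earlier work, and we prove them where they are
used. Finding a tripod with Sperner's lemma is the basic step
of~\cite{PS,DJMMUW}. Coloring layers modulo $p+1$ is standard. Coloring a row
periodically while forbidding $\Oh(\log p)$ of its colors beside each position
is the idea behind the outerplanar bound in~\cite{DFMS}; compare also the
ordering of paths by Joret and Micek~\cite{JM}. The account of that bound
in~\cite{HLMR} stores the forbidden colors in a shifting sequence of sets, as
we do, and coloring a superset of a prescribed set is in the spirit of the
focused parameters of that paper.

The other principal bound of~\cite{DFMS} has a short proof as well.

\begin{theorem}[\cite{DFMS}, with $2^{10}$ in place of $2^8$]\label{thm:degree}
If $G$ has maximum degree at most $\Delta$, where $\Delta\ge1$, then
$\chi_p(G)\le\lceil 2^8\Delta^{2-1/p}p\rceil$.
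\end{theorem}

Here we apply the counting method of Rosenfeld~\cite{R}, which Wanless and
Wood~\cite{WW} used for the case $p=2$. The truncation of a violating set to
$2p$ vertices and its encoding by a walk are taken from~\cite{DFMS}.

\subsection{Paper overview}

Section~\ref{sec:planar} contains the whole proof of Theorem~\ref{thm:planar},
followed by a remark on running time. Section~\ref{sec:degree} is independent
of it and proves Theorem~\ref{thm:degree}.

\section{Upper bound for planar graphs: Rows of tripods}\label{sec:planar}

A \emph{patch} is a planar graph with a distinguished edge $ab$ and a spanning
forest consisting of two trees, one rooted at $a$ and one at~$b$. The vertices
other than $a$ and $b$ are \emph{inner}. A set $S$ of inner vertices is a
\emph{leg} if it is contained in a root-to-leaf path of the forest. It is
\emph{closed} if the parent of each of its vertices lies in $S\cup\{a,b\}$.
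Loops and duplicate edges created by contractions are discarded.

\subsection{Finding a row}

\begin{lemma}\label{lem:row}
Let $Q$ be a patch with at least one inner vertex. For some $m\ge1$ there are
pairwise disjoint sets $Z_1,\dots,Z_m,A_1,\dots,A_m$ of inner vertices with
the following properties, where $Z_0=\emptyset$ and $Z=Z_1\cup\dots\cup Z_m$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item\label{a} Each of $Z_1,\dots,Z_m$ is a \emph{tripod}, that is, a nonempty
  union of at most three disjoint legs. The set $Z$ is closed.
\item\label{b} For every connected set $H$ of inner vertices, the indices $i$
  with $H\cap Z_i\ne\emptyset$ are consecutive.
\item\label{c} Every inner neighbor of $a$ lies in $Z\cup A_1\cup\dots\cup A_m$.
  Every edge leaving $A_i$ ends in $Z_{i-1}\cup Z_i\cup\{a\}$.
\item\label{d} Let $Q_i$ consist of $Q[A_i\cup\{a\}]$ and a new vertex $b_i$,
  joined to $a$ and to each vertex of $A_i$ that has a neighbor in $Z$. Then
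  $Q_i$ is planar.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a vertex $z_0$ adjacent to $a$ and $b$, and draw the graph with outer face
$abz_0$. For $i=1,2,\dots$ let $D$ be the set of vertices strictly inside the
triangle $abz_{i-1}$. If $D$ is empty, stop with $m=i-1$. Otherwise add edges
to triangulate the inside of this triangle. Label each of the three corners by
itself. From each $v\in D$ walk towards its root in the forest, and label $v$
by the first corner reached.

Some face inside the triangle carries all three labels (Sperner's lemma).
Indeed, in the triangulation on $D\cup\{a,b,z_{i-1}\}$, the faces with three
labels are those with an odd number of edges whose ends are labeled $a$
and~$b$. Each edge lies on two faces, so the number of such faces is even, and
the outer face is one of them.

Take such a face inside the triangle. As $D\ne\emptyset$, it has a vertex
in~$D$. Let $Z_i$ consist of the vertices of $D$ on the walks that label the
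vertices of this face. The walks have different labels, so they are disjoint
and $Z_i$ is a tripod. Using the edges of the face, we see that $Z_i$ is
connected and adjacent to all three corners. Contract $Z_i$ to a vertex~$z_i$.
The edges from $z_i$ to the corners split $abz_{i-1}$ into the triangles
\[
  az_{i-1}z_i,\qquad bz_{i-1}z_i,\qquad abz_i .
\]
Let $A_i$ be the set of vertices strictly inside the first, and continue in
the third.

Parents of vertices of $Z_i$ lie in $Z_i\cup Z_{i-1}\cup\{a,b\}$, so \ref{a}
holds. In the final drawing, the triangle $abz_i$ separates $z_h$ from $z_j$
whenever $h<i<j$, which gives~\ref{b}. Every inner vertex not in $Z$ lies
inside some $az_{i-1}z_i$ or some $bz_{i-1}z_i$, and an edge can leave the
inside of a triangle only to a corner. This gives~\ref{c}. Finally, $Q_i$ is a
subgraph of the planar graph obtained by contracting the edge $z_{i-1}z_i$
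to~$b_i$.
\end{proof}

We regard $Q_i$ as a patch with $b_i$ in the role of $b$: each vertex of $A_i$
keeps its parent, except that a parent in $Z$ is replaced by~$b_i$. This patch
has fewer inner vertices than $Q$, and its legs are legs of~$Q$.

\subsection{Coloring around a root}

Let $k=\lceil\log_2p\rceil$, and fix a set $C$ of $3(p+1)(k+3)$ colors. In the
next lemma, the sets $F_1,\dots,F_p$ and condition~\ref{ii} serve only the
induction.

\begin{lemma}\label{lem:color}
Let $Q$ be a patch, and let $F_1,\dots,F_p\subseteq C$ have at most $3(k+2)$
elements each. There are a closed set $S$ containing all inner neighbors of
$a$ and a coloring $\psi\colon S\to C$ with the following property. If $H$ is
a connected set of inner vertices and $q=|\psi(H\cap S)|$ satisfies
$1\le q\le p$, then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item\label{i} for some color, the vertices of $H\cap S$ with that color form
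  a nonempty leg; and
\item\label{ii} if $H$ contains a neighbor of $b$, then $\psi(H\cap S)$ is
  disjoint from $F_q\cup\dots\cup F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of inner vertices. If there are none, take
$S=\emptyset$. Otherwise apply Lemma~\ref{lem:row}.

Choose $p+1$ disjoint triples $C_0,\dots,C_p$ of colors outside
$F_1\cup\dots\cup F_p$, and put $C_j=C_{j\bmod(p+1)}$ for every integer~$j$.
For $j=1,\dots,m$, give each of the at most three legs making up $Z_j$ its own
color from~$C_j$.

For $i=1,\dots,m$, let $R_i$ be the set of integers obtained by rounding
$i-\frac12$ up or down to a multiple of $2^s$, for $s=0,\dots,k$. Each $s\ge1$
repeats one of the two values obtained for $s-1$, so $|R_i|\le k+2$. Apply the
induction hypothesis to $Q_i$ with the sets
\[
  (F'_1,\dots,F'_{p-1},F'_p)=\Bigl(F_2,\dots,F_p,\ \bigcup_{j\in R_i}C_j\Bigr).
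\]
This colors a set $S_i\subseteq A_i$. Let $S=Z\cup S_1\cup\dots\cup S_m$, and
let $\psi$ be the combined coloring. By \ref{a}, \ref{c}, and induction, $S$
is closed and contains all inner neighbors of~$a$. Let $H$ and $q$ be as in
the statement.

\medskip\noindent\textbf{Case 1.} $H$ misses $Z$.

Then $H$ meets some $S_i$, so $H\subseteq A_i$ by~\ref{c}. Now \ref{i} holds
by induction, and \ref{ii} is vacuous because $A_i$ contains no neighbor
of~$b$.

\medskip\noindent\textbf{Case 2.} $H$ meets $Z$.

By \ref{b}, the indices of the tripods met by $H$ form an interval~$I$. Any
$p+1$ consecutive triples are disjoint, so $|I|\le p\le2^k$. Let $s\le k$ be
the largest integer such that $I$ contains a multiple $j$ of~$2^s$. Neither
$j-2^s$ nor $j+2^s$ lies in $I$: for $s=k$ the interval is too short, and for
$s<k$ both numbers are multiples of $2^{s+1}$. Hence
\begin{equation}\tag{$*$}\label{eq:window}
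  I\subseteq[\,j-2^s+1,\ j+2^s-1\,].
\end{equation}
Let $\gamma\in C_j$ be a color that occurs on $H\cap Z_j$. As $|I|\le p$, the
vertices of $H\cap Z$ with color $\gamma$ all lie in $Z_j$, so they form a
nonempty leg.

Consider any component $H'$ of $H\setminus Z$ that meets~$S$. By \ref{c}, it
lies in some $A_i$, and since $H$ is connected, it has a neighbor in
$H\cap(Z_{i-1}\cup Z_i)$. Thus $H'$ contains a neighbor of $b_i$ in $Q_i$, and
$i-1\in I$ or $i\in I$. From \eqref{eq:window} we get $|i-\frac12-j|<2^s$, so
$j\in R_i$ and $\gamma\in F'_p$. Put $q'=|\psi(H'\cap S_i)|$, so that
$1\le q'\le q\le p$. By \ref{ii} for $Q_i$, no color of
$F'_{q'}\cup\dots\cup F'_p$ occurs on~$H'$.

In particular, $\gamma$ occurs on no such component $H'$, which
proves~\ref{i}. It follows in turn that $q'\le q-1$, so $H'$ avoids all colors
of
\[
  F'_{q-1}\cup\dots\cup F'_{p-1}=F_q\cup\dots\cup F_p .
\]
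These colors are not used on $Z$ either, which proves~\ref{ii}.
\end{proof}

\subsection{Proof of the upper bound for planar graphs}

We may assume that $G$ is connected. Let $T$ be a breadth-first search tree
with root $r$, and let $d(v)$ be the distance from $r$ to~$v$. We partition
$V(G)$ into sets $S_0,S_1,\dots$ and define $\psi\colon V(G)\to C$ in rounds.
Start with $S_0=\{r\}$ and an arbitrary color $\psi(r)$.

Suppose that $U=S_0\cup\dots\cup S_{t-1}$ induces a subtree of $T$ and that
$U\ne V(G)$. Contract $U$ to a vertex $a$, and attach a new leaf $b$ to~$a$.
With the trees $T/U$ and $\{b\}$, this is a patch. Lemma~\ref{lem:color},
applied with $F_1=\dots=F_p=\emptyset$, provides $S_t$ and the coloring $\psi$
on it. The set $S_t$ contains all neighbors of $U$ outside $U$, so it is
nonempty. It is closed, so $U\cup S_t$ again induces a subtree of~$T$. Hence
the rounds exhaust $V(G)$.

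Write $t(v)=t$ for $v\in S_t$, and define
\[
  \phi(v)=\bigl(d(v)\bmod(p+1),\ \ t(v)\bmod(p+1),\ \ \psi(v)\bigr).
\]
This coloring has at most $(p+1)^2|C|=3(p+1)^3(k+3)$ colors.

Let $H$ be a connected set on which $\phi$ takes at most $p$ values. Both $d$
and $t$ change by at most one along an edge. Each of them therefore maps $H$
onto an interval of integers, which has at most $p$ elements. Consequently,
vertices of $H$ that agree in $\phi$ agree in $d$, in $t$, and in~$\psi$.

Let $\ell$ be the least value of $t$ on $H$. If $\ell=0$, then $r$ has a
unique color in~$H$. Otherwise $H$ is a connected set of inner vertices in the
patch of round $\ell$, and $1\le|\psi(H\cap S_\ell)|\le p$. By
Lemma~\ref{lem:color}\ref{i}, some color class of $\psi$ in $H\cap S_\ell$ is
a nonempty leg. The vertices of this leg lie on a root-to-leaf path of $T$, so
they have distinct values of~$d$. Thus each of them has a unique color in $H$
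under~$\phi$. This proves Theorem~\ref{thm:planar}.\qed

\medskip
The proof is constructive. In an $n$-vertex graph each tripod is found in
$\Oh(n)$ time, and its vertices are then colored for good. For fixed $p$ the
coloring is thus computed in $\Oh(n^2)$ time.

\section{Upper bound for bounded degree: Counting colorings}\label{sec:degree}

Let $c=\lceil2^8\Delta^{2-1/p}p\rceil$. For $U\subseteq V(G)$, let $N(U)$ be
the number of $p$-centered colorings of $G[U]$ with colors from
$\{1,\dots,c\}$. Since $N(\emptyset)=1$, Theorem~\ref{thm:degree} is a
consequence of the following claim.

\begin{claim}
$N(U)\ge\frac c2\,N(U-v)$ whenever $v\in U\subseteq V(G)$.
\end{claim}

\begin{proof}
We use induction on $|U|$. There are $c\,N(U-v)$ colorings of $U$ that are
$p$-centered on $U-v$. Call such a coloring \emph{bad} if it is not
$p$-centered on~$U$. A bad coloring has a connected set $H\subseteq U$ with at
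most $p$ colors, all of them repeated, and necessarily $v\in H$. Choose a
connected set $W$ with $v\in W\subseteq H$ of size $m=\min(|H|,2p)$. Then
$2\le m\le2p$, and $W$ receives at most $j=\lfloor m/2\rfloor$ colors.

Fix $m$. There are at most $(4\Delta)^{m-1}$ choices for $W$: a walk from $v$
around a spanning tree of $G[W]$ has $2(m-1)$ steps, each forward or backward,
and there are at most $\Delta$ options for each of the $m-1$ forward steps.
Since $j\le p\le c$ and $j\le m/2$, the number of choices for the colors on
$W$ is at most
\[
  \binom cj j^m\le(ec)^jp^{m-j}\le(ecp)^{m/2}.
\]
By induction, there are at most $N(U\setminus W)\le(2/c)^{m-1}N(U-v)$ choices
for the remaining colors. The number of bad colorings is therefore at most
$N(U-v)$ times
\[
  \sum_{m=2}^{2p}\frac{c}{8\Delta}\Bigl(8\Delta\sqrt{ep/c}\Bigr)^m
  \le\frac c8\sum_{m=2}^{2p}\Bigl(\frac{\sqrt e}{2}\Bigr)^m\Delta^{\frac m{2p}-1}
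  \le\frac c8\cdot\frac{e/4}{1-\sqrt e/2}<\frac c2. \qedhere
\]
\end{proof}

\section{Further directions}

Some planar graphs need $\Omega(p^2\log p)$ colors, and D\k{e}bski et
al.~\cite{DFMS} conjecture that this is the true order. The related weak
coloring numbers of planar graphs are in $\Oh(p^3)$~\cite{HOQRS}. In our proof
the logarithm enters only through the sets $R_i$, which suggests an
intermediate goal.

\begin{question}
Is $\chi_p(G)\in\Oh(p^3)$ for planar graphs $G$?
\end{question}

\end{document}
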